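\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\bA}{\mathbf A}
\newcommand{\g}{\mathfrak g}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Speh}{Speh}

\title{Endoscopy and cohomology of $U(n,1)$ in arbitrary congruence covers of split level}
\author{Claude}
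\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marshall and Shin used the endoscopic classification for unitary groups to bound the Betti numbers of arithmetic ball quotients along principal congruence subgroups of split level. Under the same hypothesis, we prove their bound for all congruence subgroups of split level, with the same exponent, in every degree and for every inner form. The main new ingredient is an optimal estimate, in terms of the index alone, for the number of orbits of a subgroup of $SL_N(\cO/\gn)$ on certain homogeneous spaces.
\end{abstract}

\maketitle

\section{Introduction}

We ask how large the cohomology of an arithmetic quotient of $U(N-1,1)$ can be in terms of its volume. Fix $N\ge 3$, a CM extension $E/F$, and an inner form $G$ of $U_{E/F}(N)$ which is $U(N-1,1)$ at one real place and compact at the others. The group $G$ may come from a Hermitian form over $E$ or over a division algebra. Let $\Sigma$ be the set of finite places $v$ of $F$ that split in $E$ and satisfy $G(F_v)\simeq GL_N(F_v)$. Fix a compact open subgroup $K=\prod K_v$ of $G(\A_f)$ with $K_v=GL_N(\cO_v)$ for $v\in\Sigma$.

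For an ideal $\gn\subset\cO_F$ supported on $\Sigma$, let $K(\gn)\subset K$ be the principal congruence subgroup, and put $\Gamma(\gn)=G(F)\cap K(\gn)$. We say that a subgroup $\Gamma\subset\Gamma(1)$ has \emph{split level} if it contains some $\Gamma(\gn)$. Let $Y_\Gamma$ be the quotient of the complex $(N-1)$-ball $\mathbb B$ by $\Gamma$, and let $h^d_{(2)}(Y_\Gamma)=\dim H^d_{(2)}(Y_\Gamma,\C)$.

\begin{theorem}\label{main}
Suppose that the endoscopic classification \cite[Theorem 1.7.1]{KMSW} holds. For $d<N-1$ and every subgroup $\Gamma\subset\Gamma(1)$ of split level,
\[
h^d_{(2)}(Y_\Gamma)\ll_{G,K,\epsilon}\vol(Y_\Gamma)^{Nd/(N^2-1)+\epsilon}.
\]
\end{theorem}

Marshall and Shin \cite{MS} proved this, under the same hypothesis, for $\Gamma=\Gamma(\gn)$ with $\gn$ prime to $6$. For a general $\Gamma\supset\Gamma(\gn)$ their theorem gives the bound $|\gn|^{Nd+\epsilon}$, where $|\gn|$ is the norm of $\gn$. This can be far larger than the volume, since the index of $\Gamma$ can be as small as $|\gn|^{N-1+o(1)}$. In Theorem \ref{main} the image of $\Gamma$ modulo $\gn$ is arbitrary. It need not be a product over the primes dividing $\gn$, or be defined by algebraic equations.

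The exponent cannot be lowered in general. Dalal and Gerbelli-Gauthier \cite{DG} showed that principal congruence subgroups of suitable $G$ attain it whenever $d\not\equiv N \pmod 2$. For $d>0$ it is smaller than the exponent $d/(N-1)$ predicted by the conjecture of Sarnak and Xue \cite{SX}.

Other results on the growth of cohomology of unitary groups along principal congruence subgroups are in \cite{CM,Ma,GG}. For general congruence subgroups of a cocompact lattice, a power saving over the volume with an unspecified exponent is proved in \cite{ABB}; see also Finis and Lapid \cite{FL}. Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR} obtain sublinear growth even when the commensurability class varies.

We expect Theorem \ref{main} to hold for all congruence subgroups, but we do not prove this. As in \cite{MS}, the level at places outside $\Sigma$ is arbitrary but fixed. The obstacle is that nontempered Arthur packets at those places can contain supercuspidal representations, whereas our argument relies on parabolic induction.

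\subsection{Outline of the proof}

Put $R=\cO_F/\gn$ and $X(\gn)=G(F)\backslash G(\A)/K(\gn)K_\infty$, where $K_\infty$ is maximal compact at infinity. The group $GL_N(R)$ acts on $X(\gn)$. We deduce Theorem \ref{main} from the following statement about this action.

\begin{theorem}\label{adelic}
Under the hypotheses of Theorem \ref{main}, every subgroup $H\subset SL_N(R)$ satisfies
\[
\dim H^d_{(2)}(X(\gn))^H\ll_\epsilon |\gn|^{1+\epsilon}\,[SL_N(R):H]^{Nd/(N^2-1)}.
\]
\end{theorem}

Following \cite{MS}, we sort the Arthur parameters that contribute to cohomology by their shape. We keep track of the contribution of each shape as a representation of $GL_N(R)$. For most shapes it embeds in a bounded number of copies of a permutation representation $\C[GL_N(R)/S(R)]$, where $S\subset SL_N$ has codimension at most $Nd$. Invariant vectors then correspond to orbits, and we apply the following unconditional result.

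\begin{theorem}\label{orbits}
Let $P\subset SL_N$ be a standard parabolic subgroup, and let $S$ be a smooth closed normal subgroup scheme of $P$ over $\Z$ which contains the unipotent radical. For every nonzero ideal $\gn\subset\cO_F$ and every subgroup $H\subset SL_N(R)$,
\[
\#\,H\backslash SL_N(R)/S(R)\ll_\epsilon|\gn|^\epsilon\,[SL_N(R):H]^{1-\dim S/(N^2-1)}.
\]
\end{theorem}

The exponent is attained when $H$ is trivial. To prove the theorem we must bound the average size of $H\cap aSa^{-1}$. We first show that the conjugates of $S$ that meet $H$ in a large set have Pl\"ucker vectors lying in a lattice of small volume. This step uses product maps, in the spirit of the inequality of Larsen and Pink \cite{LP}. We then show that few points of the flag variety lie in such a lattice. The complex analogue of this is a known property of balanced metrics, which follows from Berndtsson's convexity theorem \cite{Be}; see \cite{BBGZ,RTZ}. We transfer it to all finite places at once by resolution of singularities.

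The shapes that remain are those of the parameters $\mu\boxtimes\nu(n)$ with $\mu$ on $GL_2$, and $\mu\boxtimes\nu(2)$ with $\mu$ on $GL_3$. For these we also use the uniform bound for fixed vectors in \cite[Lemma A.1]{MS}, and the Weil representation of $SL_2\times SL_4$. The global argument is in Sections \ref{global} and \ref{summing}. The estimates it uses are proved in Sections \ref{counting} and \ref{small}.

\section{Notation}

Numbered statements of \cite{MS} are cited from its arXiv version, except for Lemma A.1, which is in the published version. Put $D=N^2-1$. A finite place $v$ has uniformizer $\varpi_v$ and residue field of order $q_v$, and we drop $v$ from the notation in local arguments. Compact groups carry their Haar probability measures unless we say otherwise.

Implied constants may depend on $F$, $G$, $K$ and $\epsilon$, but not on $\gn$, on a subgroup, or on a place. We write $a\lesssim b$ if $a\ll_\epsilon|\gn|^\epsilon b$ for all $\epsilon>0$. The number of divisors of $\gn$ is $\lesssim1$, and so is a product of one bounded factor for each $v\mid\gn$.

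For representations $A$ and $B$ of a finite group, we write $A\precsim c\,B$ if the multiplicity of each irreducible representation in $A$ is $\lesssim c$ times its multiplicity in $B$. This relation is preserved by restriction, induction and tensor products. The \emph{level} of an irreducible representation of $SL_m(R)$ is the divisor $\gm$ of $\gn$ of least norm such that it factors through $SL_m(\cO_F/\gm)$. We let $A(\gm)$ be the sum of the constituents of $A$ of level $\gm$.

The symbol $\times$ between representations denotes parabolic induction, either for general linear groups over $F_v$ (normalized) or over $R$. If $\mu$ is an irreducible tempered representation of $GL_m(F_v)$, then $\Speh(\mu,n)$ is the unique irreducible quotient of
\[
\mu|\det|^{(n-1)/2}\times\mu|\det|^{(n-3)/2}\times\cdots\times\mu|\det|^{(1-n)/2}.
\]

Fix a place of $E$ above each $v\in\Sigma$. An everywhere tempered automorphic representation $\mu$ of $GL_m(\A_E)$ then has a component $\mu_v$ on $GL_m(F_v)$. Put $\mu_\Sigma=\bigotimes'_{v\in\Sigma}\mu_v$ and $\mu_\gn=\bigotimes_{v\mid\gn}\mu_v$, and similarly $\cO_\Sigma=\prod_{v\in\Sigma}\cO_v$ and $\cO_\gn=\prod_{v\mid\gn}\cO_v$. Let $W_{\mu,n}$ be the space of vectors in $\bigotimes'_{v\in\Sigma}\Speh(\mu_v,n)$ fixed by the principal congruence subgroup of level $\gn$. It is a representation of $GL_{mn}(R)$. We write $W_\mu=W_{\mu,1}$. Taking fixed vectors commutes with induction and is unaffected by unramified twists, so for $n\ge2$ there are embeddings
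\begin{equation}\label{embed}
W_{\mu,n}\ \subset\ W_{\mu,2}\times W_\mu^{\times(n-2)}\ \subset\ W_\mu^{\times n}.
\end{equation}

A discrete Arthur parameter for $G$ is a formal sum $\psi=\boxplus_{i=1}^k\,\mu_i\boxtimes\nu(n_i)$, taken with respect to the standard base change embedding. Here $\mu_i$ is a conjugate self-dual cuspidal representation of $GL_{m_i}(\A_E)$, $\nu(n)$ is the $n$-dimensional irreducible representation of $SL_2(\C)$, and $\sum m_in_i=N$. The \emph{shape} of $\psi$ is the list $\cS=(n_1,m_1),\dots,(n_k,m_k)$. Each $\mu_i$ defines a simple generic parameter $\phi_i$ of the quasi-split group $U(m_i)$. We write $\Pi_{\psi_v}$ and $\Pi_{\phi_{i,v}}$ for the local packets.

\section{Consequences of the global classification}\label{global}

\subsection{Cohomology as a representation of $GL_N(R)$}

The classification enters only through the following proposition.

\begin{prop}\label{classification}
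There are sets $\cF_m$ of everywhere tempered cuspidal representations of $GL_m(\A_E)$, for $m\le N$ and independent of $\gn$, with the following properties.
\begin{enumerate}[(a)]
\item Every smooth finite dimensional representation $\tau$ of $GL_m(\cO_\Sigma)$ satisfies
\[
\sum_{\mu\in\cF_m}\dim\Hom_{GL_m(\cO_\Sigma)}(\tau,\mu_\Sigma)\ll\dim\tau.
\]
\item We have $H^d_{(2)}(X(\gn))\precsim\bigoplus_\cS A_\cS$, where $\cS$ runs over the shapes with $n_1\ge N-d$, and
\[
A_\cS=\bigoplus_{\mu_1\in\cF_{m_1},\dots,\,\mu_k\in\cF_{m_k}}W_{\mu_1,n_1}\times\cdots\times W_{\mu_k,n_k}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi$ be a parameter whose archimedean packet has a member with cohomology in degree $d$. We use the following results of Marshall and Shin.
\begin{enumerate}[(i)]
\item Some $n_i$ is at least $N-d$. This is deduced in \cite[Section 7]{MS} from \cite[Proposition 13.2]{BMM}.
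\item Each $\mu_i$ is tempered everywhere, and $\psi_\infty$ and the $\phi_{i,\infty}$ lie in fixed finite sets. At each real place, the restriction of $\phi_i$ to $\C^\times$ is a sum of characters $z^a\bar z^b$ with distinct $a\in\frac12\Z$. See \cite[Lemmas 6.1 and 6.2]{MS} and their proofs.
\item For finite $v\notin\Sigma$, the sum $\sum_{\pi_v\in\Pi_{\psi_v}}\dim\pi_v^{K_v}$ has a bound independent of $\psi$, equal to $1$ for almost all $v$. If the sum is nonzero, then each $\Pi_{\phi_{i,v}}$ has a member with a nonzero $K_{m_i,v}$-fixed vector. Here $K_{m,v}\subset U(m)(F_v)$ is a compact open subgroup which is independent of $\psi$ and hyperspecial for almost all $v$. See \cite[Lemmas 5.3--5.5]{MS}.
\end{enumerate}
In (ii), temperedness forces $b=-a$, so $\phi_{i,\infty}$ is a discrete series parameter.

Let $\cF_m$ consist of the $\mu_i$ on $GL_m$ that occur in such a parameter $\psi$ for which all the sums in (iii) are nonzero. For $v\in\Sigma$, the only member of $\Pi_{\psi_v}$ is $\Speh(\mu_{1,v},n_1)\times\cdots\times\Speh(\mu_{k,v},n_k)$. Matsushima's formula is equivariant for $GL_N(R)$, so (b) follows from the classification and (i)--(iii).

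To prove (a), attach to each $\mu\in\cF_m$ a member $\sigma$ of its global packet on $U(m)$ that has $K_{m,v}$-fixed vectors for all finite $v\notin\Sigma$. As the parameter is simple and generic, $\sigma$ occurs in the discrete spectrum \cite[Theorem 2.5.2]{Mok}. It is cuspidal because $\sigma_\infty$ is tempered \cite[Theorem 4.3]{Wa}. There are two base change embeddings for $U(m)$. For each of them the map $\mu\mapsto\sigma$ is injective, and $\sigma_\Sigma$ is the twist of $\mu_\Sigma$ by a fixed character. It therefore suffices to bound $\sum_\sigma\dim\Hom(\tau,\sigma_\Sigma)$ over the $\sigma$ with a given discrete series component $\sigma_\infty$.

After shrinking one $K_{m,v}$, we may assume that $GL_m(\cO_\Sigma)\prod_{v\notin\Sigma}K_{m,v}$ is neat. Let $X_m$ be the locally symmetric space of $U(m)$ at this level, and let $\xi$ be an algebraic representation for which $\sigma_\infty$ is cohomological. Cuspidal cohomology injects into cohomology \cite{Bo}, so our sum is at most $\dim H^*(X_m,\xi\otimes\tau^\vee)$. This is $O(\dim\tau)$, since $X_m$ has the homotopy type of a finite complex \cite{BS}.
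\end{proof}

We record two consequences of (a). The first is
\begin{equation}\label{regular}
\bigoplus_{\mu\in\cF_m}W_\mu\precsim\C[GL_m(R)].
\end{equation}
The second is that every smooth irreducible representation $\tau$ of $SL_m(\cO_\gn)$ satisfies
\begin{equation}\label{SLregular}
\sum_{\mu\in\cF_m,\ W_\mu\ne0}\dim\Hom_{SL_m(\cO_\gn)}(\tau,\mu_\gn)\lesssim|\gn|\dim\tau .
\end{equation}
Indeed, if $W_\mu\neq0$ then the group $Z(\gn)$ of scalars congruent to $1$ modulo $\gn$ acts trivially on $\mu_\gn$. If the sum is nonzero, $\tau$ therefore extends to $Z(\gn)SL_m(\cO_\gn)$ with $Z(\gn)$ acting trivially. This group has index $\lesssim|\gn|$ in $GL_m(\cO_\gn)$, and we apply (a) to the induced representation.

\subsection{Reduction to Theorem \ref{adelic}}

We need to know that the level of a subgroup is at most a power of its index. This is well known (compare \cite[Section 6.1]{LS}), and we include a proof.

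\begin{lemma}\label{level}
Let $H\subset SL_N(R)$ have index $V$. Suppose that $H$ does not contain the kernel of reduction modulo any proper divisor of $\gn$. Then $|\gn|\le V^{4[F:\Q]}$.
\end{lemma}

\begin{proof}
Let $v\mid\gn$ lie over $p$, and let $p^a$ be the exact power of $p$ dividing $V$. Let $\gn_v$ be the $v$-part of $\gn$, and put $\Delta=SL_N(\cO_F/\gn_v)$. The kernel $B\subset\Delta$ of reduction modulo $\varpi_v$ is a normal $p$-subgroup of $SL_N(R)$, so $[B:B\cap H]$ divides $p^a$. Hence $H$ contains all $p^a$-th powers in $B$. By the exponential map, these include all elements of $\Delta$ congruent to $1$ modulo $p^{a+2}$. Thus $\gn_v$ divides $p^{a+2}$, and the places with $a\ge1$ contribute at most $V^{3[F:\Q]}$ to $|\gn|$.

If $a=0$ then $B\subset H$, so $\gn_v$ is prime. The group $H\cap\Delta$ is proper in $\Delta$, and its index divides $V$, so it contains a Sylow $p$-subgroup. As $\Delta$ is generated by elements of order $p$, the subgroup $H\cap\Delta$ is not normal. The projection of $H$ to $\Delta$ normalizes it, so is proper. This projection has index at least $p$, since otherwise every element of order $p$ would act trivially on its cosets. The product of these indices over $v$ is at most $V$, so the places with $a=0$ contribute at most $V^{[F:\Q]}$.
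\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{adelic}]
Shrinking $K$ at one inert place replaces $Y_\Gamma$ by a cover of bounded degree, so we may assume that $K$ is neat. The reduced norm of an element of $\Gamma(1)$ is a root of unity, hence is then equal to $1$. By strong approximation, $\Gamma(1)/\Gamma(\gn)=SL_N(R)$. Choose $\gn$ of least norm with $\Gamma\supset\Gamma(\gn)$, and put $H=\Gamma/\Gamma(\gn)$. The index $V$ of $H$ is proportional to $\vol(Y_\Gamma)$.

The part of $X(\gn)/H$ lying over $Y_{\Gamma(1)}$ is $\Gamma(1)\backslash(\mathbb B\times GL_N(R)/H)$. Its components are indexed by $R^\times$ through the determinant, and those that meet the scalar matrices are copies of $Y_\Gamma$. The number of such copies is the number of $N$-th powers in $R^\times$, which is $\gtrsim|\gn|$. Theorem \ref{adelic} now gives $h^d_{(2)}(Y_\Gamma)\lesssim V^{Nd/D}$, and Lemma \ref{level} finishes the proof.
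\end{proof}

\section{Summing over parameters of a given shape}\label{summing}

Fix a shape $\cS$ with $n_1\ge N-d\ge2$, and write $n=n_1$, $m=m_1$ and $r=N-mn$. Let $H\subset SL_N(R)$ have index $V$. By Proposition \ref{classification}, Theorem \ref{adelic} will follow from the bound
\begin{equation}\label{goal}
\dim A_\cS^H\lesssim|\gn|\,V^{N(N-n)/D}.
\end{equation}
We call $\cS$ \emph{exceptional} if $r=0$ and either $m=2$ or $(n,m)=(2,3)$.

\subsection{Shapes that are not exceptional}

We construct a group $S$ as in Theorem \ref{orbits} such that
\begin{equation}\label{permutation}
A_\cS\precsim\C[GL_N(R)/S(R)]\qquad\text{and}\qquad\dim S\ge nN-1.
\end{equation}
For the factors with $i\ge2$ we use (\ref{embed}), together with the following consequence of (\ref{regular}):
\begin{equation}\label{power}
\bigoplus_{\mu\in\cF_{m_i}}W_\mu^{\otimes n_i}\subset\Big(\bigoplus_{\mu\in\cF_{m_i}}W_\mu\Big)^{\otimes n_i}\precsim\C[GL_{m_i}(R)^{n_i}].
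\end{equation}

Suppose that $m=1$. Then $W_{\mu,n}=W_\mu\circ\det$, so $\bigoplus_\mu W_{\mu,n}\precsim\C[GL_n(R)/SL_n(R)]$. Let $U$ be the unipotent radical of the standard parabolic with Levi subgroup $GL_n\times\prod_{i\ge2}GL_{m_i}^{n_i}$, and take $S=SL_n\ltimes U$. Its dimension is at least $n^2-1+nr=nN-1$.

Suppose that $m\ge2$. Let $T\subset GL_m^n$ be the torus of tuples of scalars $(z_1,\dots,z_n)$ with $z_1\cdots z_n=1$. It acts trivially on $W_\mu^{\otimes n}$, so for $i=1$ the right side of (\ref{power}) may be replaced by $\C[GL_m(R)^n/T(R)]$. Let $U$ be the unipotent radical for the Levi subgroup $\prod_{i\ge1}GL_{m_i}^{n_i}$, and take $S=T\ltimes U$. Then $\dim S\ge n-1+m^2\binom n2+mnr$, which gives
\[
\dim S-(nN-1)\ge n\Big(\tfrac12(n-1)m(m-2)+(m-1)(r-1)\Big).
\]
The right side is nonnegative if $r\ge1$, if $m\ge4$, or if $m=3$ and $n\ge3$. This proves (\ref{permutation}).

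The determinant divides $GL_N(R)/S(R)$ into $|R^\times|$ pieces. As the diagonal torus normalizes $S$, each piece is isomorphic to $SL_N(R)/S(R)$ as an $H$-set. Since $D-\dim S\le N(N-n)$, Theorem \ref{orbits} gives (\ref{goal}).

\subsection{Exceptional shapes}

We first show that bounds in terms of the index pass through parabolic induction. Let $P\subset SL_N$ be a standard parabolic with unipotent radical $U$ and Levi subgroup $M$. Let $M_1$ be the derived group of $M$, which is a product of special linear groups, and let $T$ be the maximal central torus of $M$.

\begin{lemma}\label{induction}
Let $W$ be a representation of $M(R)$ on which $T(R)$ acts trivially, and let $0\le\theta\le1$. Suppose that $\dim W^L\le B\,[M_1(R):L]^\theta$ for every subgroup $L\subset M_1(R)$. Then
\[
\dim\big(\Ind_{P(R)}^{SL_N(R)}W\big)^H\lesssim B\,V^{(\dim U+\theta\dim M_1)/D}.
\]
\end{lemma}

\begin{proof}
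For $g\in SL_N(R)$ put $H_g=g^{-1}Hg$. For $S=P$ or $TU$, put $f_S(g)=|S(R)\cap H_g|/|S(R)|$, and write $\mathbb E$ for the average over $g$. The number of double cosets in Theorem \ref{orbits} equals $V\,\mathbb Ef_S$, so $\mathbb Ef_S\lesssim V^{-\dim S/D}$. By Mackey's formula, the dimension we want equals
\[
V\,\mathbb E\big[f_P(g)\dim W^{P(R)\cap H_g}\big].
\]
A vector fixed by $P(R)\cap H_g$ is fixed by the group $(P(R)\cap H_g)\,TU(R)$, whose index in $P(R)$ is $f_{TU}(g)/f_P(g)$. The intersection of this group with $M_1(R)$ has at most the same index in $M_1(R)$. By the hypothesis and H\"older's inequality, the dimension is at most
\[
BV\,\mathbb E\big[f_P^{1-\theta}f_{TU}^\theta\big]\le BV(\mathbb Ef_P)^{1-\theta}(\mathbb Ef_{TU})^\theta.
\]
The lemma follows because $\dim P=D-\dim U$ and $\dim TU=\dim P-\dim M_1$.
\end{proof}

The required bounds on the Levi subgroups come from the next proposition, which is proved in Section \ref{small}.

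\begin{prop}\label{lowrank}
The following bounds hold for arbitrary subgroups $J$ of the groups indicated.
\begin{enumerate}[(a)]
\item If $J\subset SL_2(R)$ and $\mu\in\cF_2$, then $W_\mu|_J\precsim[SL_2(R):J]^{1/2}\,\C[J]$.
\item If $J\subset SL_3(R)^2$, then $\sum_{\mu\in\cF_3}\dim(W_\mu\otimes W_\mu)^J\lesssim|\gn|\,[SL_3(R)^2:J]^{11/12}$.
\item If $J\subset SL_4(R)$, then $\sum_{\mu\in\cF_2}\dim W_{\mu,2}^J\lesssim|\gn|\,[SL_4(R):J]^{1/2}$.
\end{enumerate}
\end{prop}

Suppose that $\cS=(2,3)$, so that $N=6$. We apply Lemma \ref{induction} to $W=\bigoplus_\mu W_\mu\otimes W_\mu$ with $\theta=11/12$, using part (b). As $9+16\cdot\frac{11}{12}<24=N(N-n)$, we obtain (\ref{goal}).

Suppose that $\cS=(n,2)$, so that $N=2n$. In view of (\ref{embed}), we take
\[
M_1=SL_4\times SL_2^{n-2},\qquad W=\bigoplus_{\mu\in\cF_2}W_{\mu,2}\otimes W_\mu^{\otimes(n-2)}.
\]
The torus $T$ is given by $z_1^2z_2\cdots z_{n-1}=1$, and acts trivially on $W$. For $L\subset M_1(R)$, let $L_i$ be the intersection of $L$ with the product of the first $i$ factors, and let $J_i\simeq L_i/L_{i-1}$ be its projection to the $i$-th factor. The indices of the $J_i$ multiply to $[M_1(R):L]$. If $A$ is a representation of the product of the first $i-1$ factors, then
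\[
\dim(A\otimes\C[J_i])^{L_i}=\dim A^{L_{i-1}}.
\]
We may therefore use part (a) to remove the factors $W_\mu$ one at a time, and then sum over $\mu$ by part (c). This gives $\dim W^L\lesssim|\gn|[M_1(R):L]^{1/2}$. Lemma \ref{induction} now gives (\ref{goal}), because
\[
\dim U+\tfrac12\dim M_1=(2n^2-2n-4)+\tfrac12(3n+9)<2n^2=N(N-n).
\]
This proves Theorem \ref{adelic}, subject to Theorem \ref{orbits} and Proposition \ref{lowrank}.

\section{Bounds for the number of orbits}\label{counting}

This section makes no use of automorphic forms. Let $\g=\mathfrak{sl}_N$.

\subsection{Two families of subgroups}\label{families}

We consider a special linear group $\bA$ over $\Z$, and a closed subgroup scheme $(S_a)_{a\in\bA}$ of $SL_N\times\bA$ which is smooth over $\bA$ of relative dimension $s$. We need two examples.
\begin{enumerate}[(I)]
\item $\bA=SL_N$ and $S_a=aSa^{-1}$, with $S$ as in Theorem \ref{orbits}. We assume that $P\ne SL_N$, as the theorem is otherwise clear.
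\item $N=4$, $\bA=SL(\bigwedge^2\Z^4)$, and $S_a$ is the stabilizer in $SL_4$ of $a(e_1\wedge e_2)$.
\end{enumerate}

To check smoothness in (II), let $\Omega$ be the scheme of primitive vectors in $\bigwedge^2\Z^4$, and let $\Pf$ be the Pfaffian. Over a local ring, every $y\in\Omega$ is in the $SL_4$-orbit of $e_1\wedge e_2+t\,e_3\wedge e_4$, where $t=\Pf(y)$. The image of $\g$ at this vector contains $e_1\wedge e_2-t\,e_3\wedge e_4$ and the $e_i\wedge e_j$ with $i\le2<j$. In every characteristic it is therefore the whole kernel of the nonzero linear form $d\Pf$. Hence the action map
\begin{equation}\label{smooth}
SL_4\times\Omega\longrightarrow\{(y,y')\in\Omega^2:\Pf(y)=\Pf(y')\}
\end{equation}
is smooth, and the family (II) is smooth with $s=10$.

Both families have the following property.
\begin{itemize}
\item[($*$)] Over $\Q$ there is an absolutely irreducible action of $\bA$ on the vector space $\g$ such that $\Lie S_a=a\cdot\Lie S_1$. The orbit $Y\subset\mathbb P(\bigwedge^s\g)$ of $\bigwedge^s\Lie S_1$ is a flag variety, and its anticanonical class is $c$ times the hyperplane class for some $c\ge1$.
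\end{itemize}
In (I) we use the adjoint action. If $U$ is the unipotent radical of $P$, then $\Lie S/\Lie U$ is an ideal in the Lie algebra of a reductive group. So $P$ acts on $\bigwedge^s\Lie S$ by its determinant on $\Lie U$, which gives $Y=SL_N/P$ and $c=1$. In (II) we identify $\g=\mathfrak{so}(\Pf)$ with the space of alternating forms on $\bigwedge^2\Q^4$, on which $\bA$ acts irreducibly. The stabilizer of $y$ in $\g$ consists of the forms having $y$ in their radical. Thus $Y$ is $\mathbb P^5$ embedded by quartics, and $c=3/2$.

As $\Z[\bA]$ is factorial, we may choose a generator $x(a)\in\bigwedge^s\g$ of the line bundle $\bigwedge^s\Lie S_a$ over $\Z$. The units of $\Q[\bA]$ are constant, so $x(a)=a\cdot x(1)$. The span $\cV\subset\bigwedge^s\g_\Q$ of the vectors $x(a)$ is generated by a highest weight vector, so it is an absolutely irreducible representation of $\bA$. Let $\ell=\dim\cV$, and identify $\cV\cap\bigwedge^s\g_\Z$ with $\Z^\ell$.

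Let $v$ be a finite place of $F$, and write $\cO=\cO_v$. For an open subgroup $H\subset SL_N(\cO)$ and $a\in\bA(\cO)$, define
\[
f_H(a)=[S_a(\cO):S_a(\cO)\cap H]^{-1}.
\]

\begin{theorem}\label{local}
We have $\int_{\bA(\cO)}f_H(a)\,da\ll_\epsilon\vol(H)^{s/D-\epsilon}$, uniformly in $v$ and $H$.
\end{theorem}

We shall deduce this from the next two propositions, which are also uniform in $v$.

\begin{prop}\label{position}
For $a_1,\dots,a_\ell\in\bA(\cO)$ we have
\[
|\det(x(a_1),\dots,x(a_\ell))|\ \prod_{i=1}^\ell f_H(a_i)\ll\vol(H)^{\ell s/D}.
\]
\end{prop}

\begin{prop}\label{lattice}
For every lattice $\Lambda\subset\cO^\ell$, the set of $a\in\bA(\cO)$ with $x(a)\in\Lambda$ has measure $\ll_\epsilon\vol(\Lambda)^{(1-\epsilon)/\ell}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{local}]
Put $h=\vol(H)^{s/D}$. For $0<\eta\le1$, let $\Lambda$ be the $\cO$-module spanned by the $x(a)$ with $f_H(a)\ge\eta$. Its volume is the largest absolute value of a determinant of $\ell$ of these vectors, which is $\ll(h/\eta)^\ell$ by Proposition \ref{position}. By Proposition \ref{lattice}, the set where $f_H\ge\eta$ has measure $\ll(h/\eta)^{1-\epsilon}$. (If $\Lambda$ has smaller rank, it lies in lattices of arbitrarily small volume.) Integrating over $0<\eta\le1$ gives the theorem.
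\end{proof}

\subsection{Proof of Proposition \ref{position}}

Let $t$ and $b$ be positive integers with $ts=bD$, and let $\gamma$ be an integral $b\times t$ matrix with columns $\gamma_j$. Define $\iota_j:\g\to\g\otimes\Z^b$ by $X\mapsto X\otimes\gamma_j$, and put
\[
\Delta_\gamma(x_1,\dots,x_t)=\iota_1(x_1)\wedge\cdots\wedge\iota_t(x_t),\qquad x_j\in{\textstyle\bigwedge^s}\g .
\]
This lies in the top exterior power of $\g\otimes\Z^b$, so we regard $\Delta_\gamma$ as a multilinear form. These forms are the determinantal semi-invariants of a subspace quiver, as in \cite{DW}.

\begin{lemma}\label{invariant}
There is $e\ge1$ such that $D$ divides $e\ell s$, and such that the function $\det(x_1,\dots,x_\ell)^e$ on $\cV^\ell$ is a rational linear combination of forms $\Delta_\gamma$ with $t=e\ell$, evaluated with each $x_i$ repeated $e$ times.
\end{lemma}

\begin{proof}
Let $w\in\bigwedge^\ell(\bigwedge^s\g)$ be the wedge of the chosen basis of $\cV$. It is fixed by $\bA$. By Kempf's theorem \cite[Corollary 3.5]{Ke}, if the closure of the $SL(\g)$-orbit of $w$ contained $0$, then the stabilizer of $w$ would lie in a proper parabolic subgroup of $SL(\g)$. This is impossible because $\bA$ acts irreducibly on $\g$. Hence there is a homogeneous $SL(\g)$-invariant polynomial $Q$ over $\Q$, of degree $e\ge1$, with $Q(w)=1$. For $x_i\in\cV$ we have $Q(x_1\wedge\cdots\wedge x_\ell)=\det(x_1,\dots,x_\ell)^e$.

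Polarizing the left side in each $x_i$ gives a nonzero $SL(\g)$-invariant multilinear form in $t=e\ell$ elements of $\bigwedge^s\g$. Invariance under the center shows that $ts=bD$ for an integer $b\le t$. It remains to see that the $\Delta_\gamma$ span all such forms.

The space $(\bigwedge^s\g)^{\otimes t}$ is a direct summand of $\bigwedge^{bD}(\g\otimes\Q^t)$. By the skew Cauchy formula, the $SL(\g)$-invariant linear forms on the latter space are an irreducible representation of $GL_t$. They are therefore spanned by the orbit of any nonzero one, and in particular by the forms $\bigwedge^{bD}(1\otimes\gamma)$ with $\gamma:\Q^t\to\Q^b$ surjective. We may scale $\gamma$ to be integral, and this form then restricts to $\Delta_\gamma$.
\end{proof}

\begin{lemma}\label{support}
Let $\cH$ be a profinite group. Let $\varphi$ belong to a translation invariant $F_v$-space of continuous functions $\cH\to F_v$ of dimension at most $C$. Then $|\varphi|$ attains its maximum on a set of measure at least $1/C$.
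\end{lemma}

\begin{proof}
We may assume that the maximum is $1$. The translates of the reduction $\bar\varphi$ modulo $\varpi$ span a space of dimension at most $C$. Choose a basis consisting of translates. At each point of $\cH$ some translate is nonzero, so the supports of the basis elements cover $\cH$. Each has the same measure as the support of $\bar\varphi$.
\end{proof}

The finitely many rational coefficients in Lemma \ref{invariant} have bounded absolute value at all $v$. It therefore suffices to prove, for a fixed $\gamma$ and all $a_1,\dots,a_t\in\bA(\cO)$, that
\begin{equation}\label{word}
|\Delta_\gamma(x(a_1),\dots,x(a_t))|\ \prod_{j=1}^tf_H(a_j)\ll\vol(H)^b.
\end{equation}
Consider the map between schemes of equal dimension
\[
\Phi:S_{a_1}\times\cdots\times S_{a_t}\to SL_N^b,\qquad\Phi(y)=\big(y_1^{\gamma_{i1}}\cdots y_t^{\gamma_{it}}\big)_{1\le i\le b}.
\]
It sends the group $\cH=\prod_j(S_{a_j}(\cO)\cap H)$ into $H^b$. Give $S_a$ the left invariant volume form dual to $x(a)$, and give $SL_N$ an invariant volume form that is a generator over $\Z$. The associated measures on $S_a(\cO)$ and $SL_N(\cO)$ have total mass $\asymp1$, because the reductions of these groups have $\asymp q^s$ and $\asymp q^D$ points.

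Let $\mathcal J(y)$ be the Jacobian of $\Phi$ for these forms. The differential of $\Phi$ at the identity is $\sum_j\iota_j$, so $\mathcal J(1)=\pm\Delta_\gamma(x(a_1),\dots,x(a_t))$. As the $a_j$ vary, the maps $\Phi$ form a single morphism of affine schemes of finite type over $\Z$. It follows that $\mathcal J$ is a polynomial of bounded degree in the entries of the $y_j$. It also follows that each fiber of $\Phi$ has a bounded number of points at which $\mathcal J\ne0$.

Polynomials of bounded degree form a translation invariant space. By Lemma \ref{support}, we have $|\mathcal J(y)|\ge|\mathcal J(1)|$ on a proportion $\gg1$ of $\cH$. The change of variables formula then gives
\[
|\mathcal J(1)|\prod_jf_H(a_j)\ll\int_\cH|\mathcal J(y)|\,dy\ll\vol(H)^b,
\]
where $dy$ is the measure attached to the volume forms. This is (\ref{word}). \qed

\subsection{Proof of Proposition \ref{lattice}}

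We begin over $\C$. Give $\cV_\C$ a Hermitian norm invariant under a maximal compact subgroup of $\bA(\C)$, and let $dy$ be the invariant probability measure on $Y(\C)$. We represent points of $Y(\C)$ by unit vectors.

\begin{lemma}\label{complex}
For $g\in GL_\ell(\C)$ we have $\int_{Y(\C)}\|gy\|^{-2}dy\le|\det g|^{-2/\ell}$.
\end{lemma}

\begin{proof}
We may assume that $g=e^B$ with $B$ Hermitian. Let $c$ be as in ($*$), and put
\[
\mathcal L(z)=-\log\int_{Y(\C)}\|e^{zB}y\|^{-2c}dy,\qquad z\in\C.
\]
The volume forms $\|e^{zB}y\|^{-2c}dy$ define a metric on the pullback of $-K_Y$ to $\C\times Y$. Its curvature is $c$ times the pullback of the Fubini--Study form under the holomorphic map $(z,y)\mapsto e^{zB}y$, so is semipositive. Berndtsson's theorem \cite[Theorem 1.2]{Be}, applied to this line bundle, says that $\mathcal L$ is subharmonic. As $\mathcal L$ depends only on the real part of $z$, it is convex.

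We have $\mathcal L(0)=0$, and Schur's lemma gives
\[
\mathcal L'(0)=2c\int\langle By,y\rangle\,dy=2c\operatorname{tr}(B)/\ell.
\]
The inequality $\mathcal L(1)\ge\mathcal L'(0)$ reads $\int\|gy\|^{-2c}dy\le|\det g|^{-2c/\ell}$. Since $c\ge1$, the lemma follows from H\"older's inequality.
\end{proof}

Fix $0<u<1/\ell$ and an integer $j\ge1$. On the smooth $\Z$-scheme $Z=GL_\ell\times\bA^j$, define the regular function
\[
\Theta(g,a_1,\dots,a_j)=\prod_{k=1}^j\prod_{i=1}^\ell(g\,x(a_k))_i .
\]
It is not identically zero.

\begin{lemma}\label{igusa}
The integral $\int_{Z(\cO_v)}|\Theta|_v^{-u}$ is bounded independently of $v$.
\end{lemma}

\begin{proof}
Let $g$ lie in a compact subset of $GL_\ell(\C)$, and let $\delta_1,\dots,\delta_\ell>0$. Applying Lemma \ref{complex} to $\operatorname{diag}(\delta_i)^{-1}g$ shows that the set of $y$ with $|(gy)_i|\le\delta_i$ for all $i$ has measure $\ll(\prod\delta_i)^{2/\ell}$. Summing over dyadic values of the $\delta_i$, we find that $\int\prod_i|(gy)_i|^{-2u}dy$ is bounded. The map $\bA(\C)\to Y(\C)$ is a submersion, so by Fubini's theorem $|\Theta|^{-2u}$ is locally integrable on $Z(\C)$.

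We now use the standard computation of Igusa integrals \cite{De}. Choose a log resolution of the divisor of $\Theta$ over $\Q$. Let $\alpha_i$ and $\kappa_i-1$ be the orders of vanishing of $\Theta$ and of the Jacobian along the components $E_i$ of the resulting normal crossings divisor. Local integrability over $\C$ means that $\kappa_i>u\alpha_i$ for all $i$. These inequalities imply that the integral converges for each $v$.

For almost all $v$ the resolution has good reduction. A point of its special fiber that lies on exactly the components $E_i$ with $i\in I$ then contributes
\[
\asymp q^{-\dim Z}\prod_{i\in I}\frac{q-1}{q^{\kappa_i-u\alpha_i}-1}
\]
to the integral. There are $O(q^{\dim Z-|I|})$ such points, so the total is bounded.
\end{proof}

Let $\Lambda\subset\cO^\ell$ have volume $\delta$, and let $\beta$ be the measure of the set of $a$ with $x(a)\in\Lambda$. By the theory of elementary divisors, there are $g\in GL_\ell(\cO)$ and $\delta_i\in q^{-\Z_{\ge0}}$ with $\prod\delta_i=\delta$ such that
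\[
\Lambda=\{w\in\cO^\ell:|(gw)_i|\le\delta_i\text{ for all }i\}.
\]
The same description holds for every $g'\in GL_\ell(\cO)$ whose entries are within $\delta$ of those of $g$. These $g'$ form a set of measure at least $\delta^{\ell^2}$. Hence $|\Theta|\le\delta^j$ on a subset of $Z(\cO)$ of measure at least $\delta^{\ell^2}\beta^j$. Lemma \ref{igusa} gives
\[
\delta^{\ell^2}\beta^j\delta^{-uj}\ll_{u,j}1,\qquad\text{that is,}\qquad\beta\ll_{u,j}\delta^{u-\ell^2/j}.
\]
Taking $u$ close to $1/\ell$ and $j$ large proves Proposition \ref{lattice}. \qed

\subsection{Composite level}

\begin{cor}\label{composite}
If $H\subset SL_N(R)$ has index $V$, then the average of $|S_a(R)\cap H|/|S_a(R)|$ over $a\in\bA(R)$ is $\lesssim V^{-s/D}$.
\end{cor}

\begin{proof}
Choose $a\in\bA(R)$ and then $g\in S_a(R)$ uniformly at random. We must bound the probability that $g\in H$. Let $v_1,\dots,v_k$ be the places dividing $\gn$. The components $g_1,\dots,g_k$ of $g$ at these places are independent. Let $H_i$ be the projection to the $i$-th factor of the group of elements of $H$ whose first $i-1$ components are trivial. If $V_i$ is the index of $H_i$, then $\prod V_i=V$.

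Given $g_1,\dots,g_{i-1}$, the set of $g_i$ for which $(g_1,\dots,g_i)$ extends to an element of $H$ is empty or a coset of $H_i$. A coset of $H_i$ meets any subgroup in at most as many elements as $H_i$ does. By Theorem \ref{local} and the smoothness of $S_a$, the probability that $g_i$ lies in this set is $\ll_\epsilon V_i^{-s/D+\epsilon}$. We multiply these bounds and use $V\le|\gn|^D$.
\end{proof}

For the family (I), the number of double cosets $H\backslash SL_N(R)/S(R)$ is $V$ times the average in Corollary \ref{composite}. This proves Theorem \ref{orbits}.

For the family (II), the group $\bA(R)$ acts transitively on $\Omega(R)$. The number of $H$-orbits on $\Omega(R)$ is therefore $|\Omega(R)|/|H|$ times the average of $|S_a(R)\cap H|$. As $\Omega$, $S_a$ and $SL_4$ have dimensions $6$, $10$ and $15$, we obtain
\begin{equation}\label{vectors}
\#\,H\backslash\Omega(R)\lesssim|\gn|\,[SL_4(R):H]^{1/3}.
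\end{equation}

\section{Bounds for fixed vectors in representations of $GL_2$, $GL_3$ and $GL_4$}\label{small}

We now prove Proposition \ref{lowrank}. We treat each level $\gm\mid\gn$ separately, which is allowed because there are $\lesssim1$ of them. In each case we find one bound that increases with $|\gm|$ and another that decreases. As in \cite{SX}, the second comes from the fact that representations of large level have large dimension.

Let $U\simeq(\cO/\varpi^j)^{m-1}$ be the unipotent radical of type $(m-1,1)$ in $SL_m(\cO/\varpi^j)$. Call a character of $U$ \emph{primitive} if it is nontrivial on $\varpi^{j-1}U$.

\begin{lemma}\label{large}
Let $m\geq2$ and $j\ge1$, and let $\rho$ be an irreducible representation of $SL_m(\cO/\varpi^j)$ of level $\varpi^j$. There is a primitive character $\chi$ whose eigenspace $\rho^\chi$ is nonzero, and $\dim\rho\gg q^{(m-1)j}\dim\rho^\chi$. If $m\ge3$, this holds for every primitive $\chi$.
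\end{lemma}

\begin{proof}
The conjugates of $\varpi^{j-1}U$ generate the kernel of reduction modulo $\varpi^{j-1}$, so some primitive $\chi$ occurs. If $m\ge3$, the Levi subgroup permutes the primitive characters transitively. If $m=2$, the orbit of $\chi$ has as many elements as there are squares in $(\cO/\varpi^j)^\times$. In both cases the orbit has size $\gg q^{(m-1)j}$.
\end{proof}

\subsection{The groups $GL_2$ and $GL_3$}

\begin{lemma}\label{single}
If $m\in\{2,3\}$ and $\mu\in\cF_m$, then
\[
\dim W_\mu(\gm)\lesssim|\gm|^{m(m-1)/2}\qquad\text{and}\qquad W_\mu(\gm)\precsim|\gm|^{-1}\,\C[SL_m(R)].
\]
\end{lemma}

\begin{proof}
Let $K_j\subset GL_m(\cO)$ be the principal congruence subgroup of level $\varpi^j$, and let $K_j'=K_j\cap SL_m(\cO)$. Every irreducible smooth representation $\pi$ of $GL_m(F_v)$ satisfies
\begin{equation}\label{uniform}
\dim\pi^{K_j}\ll_{m,\epsilon}q^{j(m(m-1)/2+\epsilon)}.
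\end{equation}
For supercuspidal $\pi$ this is \cite[Lemma A.1]{MS}, which rests on work of Lapid \cite{La}; see also \cite[Section 3.1]{DGM}. The general case follows by embedding $\pi$ in a representation induced from a supercuspidal one.

The space $\pi^{K_j'}$ is a sum of eigenspaces for $K_j/K_j'\simeq\det K_j$. The central character of $\pi$ determines the characters that occur on $m$-th powers, so their number is bounded. Each eigenspace is the space of $K_j$-fixed vectors in a twist of $\pi$. Hence (\ref{uniform}) also holds for $K_j'$, and taking the product over $v\mid\gn$ gives the first bound.

By Lemma \ref{large}, an irreducible representation $\rho$ of level $\gm$ has dimension $\gtrsim|\gm|^{m-1}$. Its multiplicity in $W_\mu$ is therefore at most
\[
\dim W_\mu(\gm)/\dim\rho\lesssim|\gm|^{m(m-1)/2-2(m-1)}\dim\rho.
\]
The exponent is $-1$ for both $m=2$ and $m=3$.
\end{proof}

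\begin{proof}[Proof of Proposition \ref{lowrank} (a) and (b)]
Let $V$ be the index of $J$. Any representation $A$ of $J$ embeds in $\dim A$ copies of $\C[J]$. For $m=2$, Lemma \ref{single} therefore gives
\[
W_\mu(\gm)|_J\precsim\min(|\gm|,V/|\gm|)\,\C[J].
\]
The minimum is at most $V^{1/2}$, which proves (a).

For (b), consider $A=\bigoplus_{\mu\in\cF_3}W_\mu(\gm_1)\otimes W_\mu(\gm_2)$. By symmetry we may assume that $|\gm_1|\le|\gm_2|$. By (\ref{SLregular}) we have $\bigoplus_\mu W_\mu(\gm_1)\precsim|\gn|\,\C[SL_3(\cO_F/\gm_1)]$. Applying Lemma \ref{single} to the second factor gives
\[
\dim A\lesssim|\gn||\gm_2|^{11}\qquad\text{and}\qquad A\precsim|\gn||\gm_2|^{-1}\,\C[SL_3(R)^2].
\]
Hence $\dim A^J\lesssim|\gn|\min(|\gm_2|^{11},V/|\gm_2|)\le|\gn|V^{11/12}$.
\end{proof}

\subsection{The group $GL_4$}

Put $k=F_v$. Fix $j\ge0$ and an additive character $\mathbf e$ of $k$ with conductor $\varpi^j\cO$. Let $\omega$ be the Weil representation of $SL_2(k)\times SL_4(k)$ on $C_c^\infty(\bigwedge^2k^4)$ attached to $\mathbf e$ and the split quadratic form $\Pf$. The group $SL_4(k)$ acts linearly. In $SL_2(k)$, the upper unipotent elements act as multiplication by $\mathbf e(t\Pf)$ for $t\in k$, the diagonal elements act by dilations, and the Weyl element acts by the Fourier transform. It follows that the subspace
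\[
\omega_j=\C\big[{\textstyle\bigwedge^2}(\cO/\varpi^j)^4\big]
\]
is stable under $SL_2(\cO)\times SL_4(\cO)$.

\begin{lemma}\label{weil}
If $\mu$ is an irreducible tempered representation of $GL_2(k)$ and $\rho$ is an irreducible representation of $SL_4(\cO/\varpi^j)$, then
\[
\dim\Hom_{SL_4(\cO)}(\Speh(\mu,2),\rho)\ll\dim\Hom_{SL_2(\cO)\times SL_4(\cO)}(\omega_j,\mu\otimes\rho).
\]
\end{lemma}

\begin{proof}
We first recall why $\Speh(\mu,2)$ occurs in the theta lift of $\mu$; compare \cite{GT}. Let $P\subset SL_4$ be the stabilizer of the span of $e_1$ and $e_2$, with Levi subgroup $M=\{(g_1,g_2):\det g_1\det g_2=1\}$. Identify the span of the $e_a\wedge e_b$ with $a\le2<b$ with $k^2\otimes k^2$. The map
\[
\omega\to C_c^\infty(k^2\otimes k^2),\qquad\varphi\mapsto\Big(y\mapsto\int_k\varphi(t\,e_1\wedge e_2+y)\,dt\Big),
\]
is surjective and intertwines the Weil representations of $SL_2(k)$. It is invariant under the unipotent radical of $P$, and is equivariant for $M$ up to the factor $|\det g_1|$.

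By the Shimizu correspondence \cite{Sh,GT}, there is a nonzero $SL_2(k)\times M(k)$-map from $C_c^\infty(k^2\otimes k^2)$ to $\mu\otimes(\mu\boxtimes\mu)$. The square root of the modulus character of $P$ is $|\det g_1|^2$. Frobenius reciprocity therefore gives a nonzero map
\[
\omega\to\mu\otimes I,\qquad I=\mu|\det|^{-1/2}\times\mu|\det|^{1/2}.
\]
Thus $\omega$ has a quotient $\mu_0\otimes I_0$, where $\mu_0$ is an irreducible summand of $\mu|_{SL_2(k)}$ and $I_0$ is a nonzero $SL_4(k)$-submodule of $I$. The unique irreducible $GL_4(k)$-submodule of $I$ is $\Speh(\mu,2)$. As $k^\times SL_4(k)$ has finite index in $GL_4(k)$, this is also the socle of $I$ for $SL_4(k)$. So $I_0$ contains an irreducible summand $\pi_0$ of $\Speh(\mu,2)|_{SL_4(k)}$.

Conjugating $\omega$ by $g\in GL_4(k)$ rescales $\Pf$, which has the same effect as conjugating by a diagonal element of $GL_2(k)$. Hence for every summand $\pi_0$, the representation $\omega$ has a quotient $\mu_0\otimes I_0$ with $\mu_0\subset\mu$ irreducible and $\pi_0\subset I_0$. There are at most $[k^\times:k^{\times4}]\ll1$ summands, so
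\[
\dim\Hom_{SL_4(\cO)}(\Speh(\mu,2),\rho)\ll\dim\Hom_{SL_2(k)\times SL_4(\cO)}(\omega,\mu\otimes\rho).
\]

Let $K_j'\subset SL_4(\cO)$ be the principal congruence subgroup of level $\varpi^j$. A map on the right side is determined by its restriction to $\omega^{K_j'}$. It remains to show that $\omega_j$ generates $\omega^{K_j'}$ under $SL_2(k)$.

After subtracting a multiple of the characteristic function of $\bigwedge^2\cO^4$ and applying dilations, we need only consider $K_j'$-invariant functions supported on $\Omega(\cO)$. Let $C$ be a fiber of $\Omega(\cO)\to\bigwedge^2(\cO/\varpi^j)^4$. Two vectors in $C$ with the same Pfaffian lie in one $K_j'$-orbit. For $j\ge1$ this follows from the smoothness of (\ref{smooth}) and Hensel's lemma, and for $j=0$ from the normal form in Section \ref{families}. An invariant function on $C$ is therefore a locally constant function of $\Pf$, and so is a linear combination of the functions $\mathbf e(t\Pf)1_C$. These are translates of $1_C$ under $SL_2(k)$. Finally, $1_C$ lies in $\omega_j$ if $j\ge1$, and is a difference of two dilates of an element of $\omega_0$ if $j=0$.
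\end{proof}

The next argument is modeled on the eta correspondence of Gurevich and Howe \cite{GH}.

\begin{lemma}\label{density}
If $\rho$ has level exactly $\varpi^j$, its multiplicity in $\omega_j$ is $\ll q^{-3j}\dim\rho$.
\end{lemma}

\begin{proof}
We may assume that $j\ge1$. Put $\cO_j=\cO/\varpi^j$, and write a vector in $\bigwedge^2\cO_j^4$ as $z+y\wedge e_4$ with $z\in\bigwedge^2\cO_j^3$ and $y\in\cO_j^3$. An element $u\in U\simeq\cO_j^3$ acts by $(z,y)\mapsto(z+y\wedge u,y)$. Taking the Fourier transform in $z$ identifies $\omega_j$ with $\C[\cO_j^3\times\cO_j^3]$, compatibly with $SL_3(\cO_j)$. For a suitable choice of sign, $u$ then multiplies the basis vector $(y',y)$ by $\mathbf e(\det(y',y,u))$.

Let $\chi(u)=\mathbf e(u_3)$. The eigenspace $\omega_j^\chi$ has a basis consisting of the pairs with $y'\wedge y=e_1\wedge e_2$. The upper left $SL_2(\cO_j)$ fixes $\chi$ and permutes these pairs simply transitively, so $\omega_j^\chi$ is its regular representation. By Lemma \ref{large}, $\rho^\chi$ contains an irreducible representation $\tau$ of $SL_2(\cO_j)$. The multiplicity of $\rho$ in $\omega_j$ is at most that of $\tau$ in $\omega_j^\chi$, which is $\dim\tau\le\dim\rho^\chi\ll q^{-3j}\dim\rho$.
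\end{proof}

\begin{proof}[Proof of Proposition \ref{lowrank} (c)]
Let $V$ be the index of $J$. Put $A=\bigoplus_{\mu\in\cF_2}W_{\mu,2}$ and $\omega_\gm=\C[\bigwedge^2(\cO_F/\gm)^4]$. By (\ref{embed}), only those $\mu$ with $W_\mu\ne0$ contribute to $A$. Let $\rho$ be irreducible of level $\gm$. By Lemma \ref{weil} at each $v\mid\gn$, the multiplicity of $\rho$ in $A$ is
\[
\lesssim\sum_{\mu\in\cF_2,\ W_\mu\ne0}\dim\Hom_{SL_2(\cO_\gn)\times SL_4(\cO_\gn)}(\omega_\gm,\mu_\gn\otimes\rho).
\]
By (\ref{SLregular}), each irreducible summand $\tau\otimes\rho$ of $\omega_\gm$ contributes $\lesssim|\gn|\dim\tau$ to this sum. It contributes $\dim\tau$ to the multiplicity of $\rho$ in $\omega_\gm$. Therefore $A(\gm)\precsim|\gn|\,\omega_\gm(\gm)$.

Functions supported on vectors that are not primitive contain no constituent of level $\gm$, so $\omega_\gm(\gm)\subset\C[\Omega(\cO_F/\gm)]$. The image of $J$ modulo $\gm$ has index at most $V$, and (\ref{vectors}) gives $\dim\omega_\gm(\gm)^J\lesssim|\gm|V^{1/3}$. On the other hand, Lemma \ref{density} gives $\omega_\gm(\gm)\precsim|\gm|^{-3}\,\C[SL_4(R)]$. We conclude that
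\[
\dim A(\gm)^J\lesssim|\gn|\min\big(|\gm|V^{1/3},\ V|\gm|^{-3}\big)\le|\gn|V^{1/2}.
\]
This completes the proof of Proposition \ref{lowrank}, and so of Theorems \ref{adelic} and \ref{main}.
\end{proof}

\end{document}
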